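\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\orb}{\backslash}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
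\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\tilde{X}}

\title[Homotopy classification of $n$-valued maps]{Homotopy classification of $n$-valued maps on infra-nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $n$-valued map on an infra-nilmanifold with fundamental group $\pi$ induces a morphism $\pi\to\pi^n\rtimes\Sigma_n$, from which its Lefschetz and Nielsen numbers can be computed. We determine which morphisms occur in dimension at least $3$, and we classify the $n$-valued maps inducing a given morphism in dimension at least $4$. The first result follows from an averaging formula for the least number of points where $n$ branches must collide. On a nilmanifold of dimension at least $4$, it says that a morphism occurs exactly when the differences of its linear parts are singular. For $n\geq 2$, each such morphism is then induced by infinitely many homotopy classes.
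\end{abstract}

\maketitle

\section{Introduction}

Homotopy classes of self-maps of a closed aspherical manifold correspond to conjugacy classes of endomorphisms of its fundamental group. On an infra-nilmanifold, each class contains an affine map \cite{lee}, and averaging formulas express its Lefschetz and Nielsen numbers as sums of determinants \cite{kimleelee,leelee}. For these manifolds one therefore knows both what the maps are and what their fixed point invariants are.

\medskip

An $n$-valued map on $X$ assigns to every point a set of $n$ distinct points, in a continuous way. Schirmer defined a Nielsen number for such maps, and proved that it is the least number of fixed points in the homotopy class when $X$ is a manifold of dimension at least $3$ \cite{schirmer-index,schirmer-min}. The role of the induced endomorphism of $\pi=\pi_1(X)$ is played by a morphism
\[
\theta=(\varphi_1,\ldots,\varphi_n;\sigma):\pi\to\pi^n\rtimes\Sigma_n,
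\]
see \cite{BDDS}. Dekimpe and De Weerdt \cite{DDW} found formulas for the Lefschetz and Nielsen numbers of every $n$-valued map on an infra-nilmanifold in terms of $\theta$.

These formulas do not tell us which maps there are. A morphism $\theta$ need not come from an $n$-valued map, and $\theta$ need not determine the homotopy class. Affine maps do not settle the matter either: already on tori, there are $n$-valued maps that are not homotopic to affine ones \cite{non-affine}. Homotopy classifications are known for the circle \cite{brown-circle}, for the $2$-sphere and the projective plane \cite{GG-wecken}, and for $2$-valued maps of the $2$-torus \cite{GG-braid}. The paper \cite{non-affine} describes the morphisms induced by \emph{affine} $n$-valued maps on tori, and non-split maps are studied in \cite{browngoncalves,GMV}.

\medskip

In this paper, we give the classification for all infra-nilmanifolds of dimension at least $4$ and all $n$. Below, $(\varphi'_i)_*$ is the Lie algebra morphism determined by $\varphi_i$, and $\tau_\alpha$ is conjugation by $\alpha$.

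\begin{thm*}
Let $X$ be an infra-nilmanifold of dimension $d\geq 3$ with fundamental group $\pi$, and let $\theta:\pi\to\pi^n\rtimes\Sigma_n$ be a morphism.
\begin{itemize}
\item[(i)] The morphism $\theta$ is induced by an $n$-valued map if and only if
\[
\det\big((\varphi'_i)_*-(\tau_\alpha\varphi'_j)_*\big)=0\qquad\text{for all $i\neq j$ and all $\alpha\in\pi$}
\]
and finitely many explicit Stiefel--Whitney numbers of flat bundles vanish. The second condition is automatic if $X$ is a nilmanifold and $d\geq 4$.
\item[(ii)] If $d\geq 4$ and $\theta$ is induced, then the homotopy classes inducing $\theta$ are the orbits of an affine action of the centraliser of $\theta(\pi)$ on a direct sum $\bigoplus\Omega_1(\lambda)$. Each summand is an extension of the twisted first homology of an explicit subgroup of $\pi$ by a group of order at most $2$.
\item[(iii)] If $X$ is a nilmanifold, $n\geq 2$ and $\theta$ is induced, then there are infinitely many such homotopy classes.
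\end{itemize}
\end{thm*}

Part (i) is Corollary \ref{cor:exist} and Theorem \ref{thm:nil}, part (ii) is Theorem \ref{thm:class} and Lemma \ref{lem:omega}, and part (iii) is Theorem \ref{thm:infinite}. Part (ii) holds on every closed smooth aspherical manifold of dimension at least $4$. In dimension $3$, all values of our invariants are attained, but the invariants are not complete. We do not treat dimensions $1$ and $2$.

The idea is to let the $n$ branches collide, which leads to the finite-valued maps of Crabb \cite{crabb}, and then to develop a Nielsen theory for the collisions. The tools come from intersection theory. We use obstruction theory as in Fadell and Husseini's approach to fixed points \cite{fadellhusseini}, indices in $\ZZ$ or $\ZZ/2$ as in \cite{dobrenkojezierski}, and normal bordism in the spirit of \cite{hatcherquinn,koschorke,kleinwilliams}. For a single pair of branches, the minimum theorem of Section \ref{sec:min} is close to the Wecken theorems for coincidences and for the Nielsen--Borsuk--Ulam number \cite{cotrim}. Here all pairs have to be separated at the same time, and the invariants have to be evaluated. The determinant part of this evaluation follows the averaging method of \cite{DDW}.

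\section{$n$-valued maps and their induced morphisms}\label{sec:prelim}

Throughout, $X$ is a closed connected smooth manifold of dimension $d\geq 3$, with universal cover $\tX$ and covering group $\pi$. We regard an $n$-valued map on $X$ as a map to the space $D_n(X)$ of $n$-element subsets of $X$ (see \cite{browngoncalves}). The group $\Pi=\pi^n\rtimes\Sigma_n$ acts on $\tX^n$ by
\[
(\alpha_1,\ldots,\alpha_n;\sigma)(x_1,\ldots,x_n)=(\alpha_1x_{\sigma^{-1}(1)},\ldots,\alpha_nx_{\sigma^{-1}(n)}).
\]
It acts freely on the orbit configuration space
\[
F=\{(x_1,\ldots,x_n)\in\tX^n\mid x_i\notin\pi x_j\text{ for }i\neq j\},
\]
and $F\to D_n(X)$ is a regular covering with group $\Pi$.

Let $\theta=(\varphi_1,\ldots,\varphi_n;\sigma):\pi\to\Pi$ be a morphism. We write $\sigma_\gamma$ for $\sigma(\gamma)$ and $S_i$ for the stabiliser of $i$ in $\pi$. The restriction $\varphi_i:S_i\to\pi$ is a morphism.

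\begin{df}
A \emph{$\theta$-map} is a map $u:\tX\to\tX^n$ with $u\gamma=\theta(\gamma)u$ for all $\gamma\in\pi$. It is \emph{free} if its image lies in $F$. We write $\N(\theta)$ for the set of free $\theta$-maps modulo homotopy through free $\theta$-maps, and $Z(\theta)$ for the centraliser of $\theta(\pi)$ in $\Pi$.
\end{df}

The lifts $\tX\to F$ of an $n$-valued map $f$ form a single $\Pi$-orbit. Each lift is a free $\theta$-map for a unique $\theta$, and we then say that $f$ \emph{induces} $\theta$. Replacing a lift $u$ by $zu$ conjugates $\theta$ by $z$. Conversely, a free $\theta$-map descends to an $n$-valued map. Since homotopies lift as well,
\begin{equation}\label{eq:classes}
[X,D_n(X)]=\bigsqcup_{[\theta]}Z(\theta)\orb\N(\theta),
\end{equation}
where $[\theta]$ runs over the conjugacy classes of morphisms $\pi\to\Pi$.

\begin{rmk}\label{rmk:contractible}
A $\theta$-map is a section of the bundle $\tX\times_\pi\tX^n\to X$. It describes a finite-valued map in the sense of \cite{crabb}. If $X$ is aspherical, the fibre of this bundle is contractible, and so is the space of all $\theta$-maps.
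\end{rmk}

Now let $G$ be a simply connected nilpotent Lie group with Lie algebra $\g$. An infra-nilmanifold is a compact quotient $\pi\orb G$, where $\pi\subseteq G\rtimes\Aut(G)$ is a torsion-free group in which $\Gamma=\pi\cap G$ is a lattice of $G$ and has finite index. It is a nilmanifold if $\pi=\Gamma$. Given $\theta$, let $S$ be the finite index normal subgroup $\Gamma\cap\theta^{-1}(\Gamma^n)$ of $\pi$, and let $\varphi'_i:S\to\Gamma$ be the restriction of $\varphi_i$. For $\alpha\in\pi$, the morphism $\tau_\alpha\varphi'_i$ extends uniquely to an endomorphism of $G$, whose derivative we denote by $(\tau_\alpha\varphi'_i)_*$.

\begin{thm}[Dekimpe--De Weerdt {\cite[Section 7]{DDW}}]\label{thm:DDW}
If an $n$-valued map $f$ on $\pi\orb G$ induces $\theta$, then
\[
N(f)=\frac{1}{[\pi:\Gamma]}\sum_{i=1}^n\sum_{\bar\alpha\in\pi/\Gamma}\big|\det(I-(\tau_\alpha\varphi'_i)_*)\big|.
\]
Omitting the absolute values gives the Lefschetz number $L(f)$.
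\end{thm}

The right hand side makes sense for every $\theta$, whether or not a map $f$ exists. The following morphisms will serve as a test case.

\begin{ex}\label{ex:eps}
Let $\eps:\pi\to\Sigma_2\cong\ZZ/2$ be surjective, and put $\theta_\eps(\gamma)=(1,1;\eps(\gamma))$. A $2$-valued map on an infra-nilmanifold inducing $\theta_\eps$ has $L(f)=N(f)=2$. We will see that on a torus of dimension at least $3$ there are infinitely many homotopy classes of such maps, none of them affine, while on some other infra-nilmanifolds there are no such maps at all.
\end{ex}

\section{The collision classes of a morphism}\label{sec:coll}

The complement of $F$ in $\tX^n$ is the union of the \emph{walls}
\[
\Delta(i,j,\alpha)=\{x\in\tX^n\mid x_i=\alpha x_j\}=\Delta(j,i,\alpha^{-1}),\qquad i\neq j,\ \alpha\in\pi.
\]
We index the walls by a set $\Lambda$, and write $\Delta_\lambda$ for the wall $\lambda\in\Lambda$ and $\nu_\lambda$ for its normal bundle. The walls form a locally finite family of closed submanifolds of codimension $d$, each diffeomorphic to $\tX^{n-1}$. Two different walls are disjoint if they involve the same pair $\{i,j\}$, and transverse otherwise.

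Fix a morphism $\theta$. Through $\theta$, the group $\pi$ permutes the walls:
\begin{equation}\label{eq:action}
\theta(\gamma)\Delta(i,j,\alpha)=\Delta\big(\sigma_\gamma(i),\sigma_\gamma(j),\varphi_{\sigma_\gamma(i)}(\gamma)\,\alpha\,\varphi_{\sigma_\gamma(j)}(\gamma)^{-1}\big).
\end{equation}

\begin{df}
The elements of $\R(\theta)=\pi\orb\Lambda$ are the \emph{collision classes} of $\theta$. A \emph{collision} of a $\theta$-map $u$ is a $\pi$-orbit of pairs $(x,\lambda)$ with $u(x)\in\Delta_\lambda$. We say that it belongs to the class $[\lambda]$.
\end{df}

Thus a $\theta$-map is free exactly when it has no collisions. Let $C_\lambda\subseteq\pi$ be the stabiliser of $\lambda=(i,j,\alpha)$. By \eqref{eq:action}, it consists of the $\gamma\in\pi$ such that either
\begin{align}
&\sigma_\gamma\text{ fixes $i$ and $j$, and }\varphi_i(\gamma)=\alpha\varphi_j(\gamma)\alpha^{-1};\quad\text{or}\label{eq:type1}\\
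&\sigma_\gamma\text{ interchanges $i$ and $j$, and }\varphi_i(\gamma)=\alpha\varphi_j(\gamma)\alpha.\label{eq:type2}
\end{align}
Put $\eps_\lambda(\gamma)=1$ and $\beta_\lambda(\gamma)=\varphi_i(\gamma)$ in the first case, and $\eps_\lambda(\gamma)=-1$ and $\beta_\lambda(\gamma)=\varphi_i(\gamma)\alpha^{-1}$ in the second. Then $\theta(\gamma)$ acts on the pair of coordinates $(x_i,\alpha x_j)$ by applying $\beta_\lambda(\gamma)$ to both, and interchanging them if $\eps_\lambda(\gamma)=-1$. In particular,
\[
\beta_\lambda:C_\lambda\to\pi\qquad\text{and}\qquad\eps_\lambda:C_\lambda\to\{\pm1\}
\]
are morphisms. We call $\lambda$ \emph{symmetric} if $\eps_\lambda$ is non-trivial. We use the same symbol for a morphism to $\{\pm1\}$, for the corresponding real line bundle, and for its class in cohomology mod $2$.

The bundle $\nu_\lambda$ is the pull-back of $T\tX$ under the coordinate $x_i$, and $\gamma\in C_\lambda$ acts on it by $\eps_\lambda(\gamma)$ times the derivative of $\beta_\lambda(\gamma)$. If $w$ is the orientation character of $X$, the action of $\gamma$ on the orientations of $\tX$ and of $\nu_\lambda$ therefore has total sign
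\[
w_\lambda(\gamma)=w(\gamma)\,\eps_\lambda(\gamma)^d\,w(\beta_\lambda(\gamma)).
\]
Let $\ZZ_\lambda$ be the $C_\lambda$-module $\ZZ$ twisted by $w_\lambda$.

For a $\theta$-map $u$, the set of all collisions is compact, because $X$ is compact and the walls are locally finite. It is the topological disjoint union of the sets $C_\lambda\orb u^{-1}(\Delta_\lambda)$. Hence each of these sets is compact, and only finitely many of them are non-empty.

\begin{df}
Make $u$ transverse to $\Delta_\lambda$ by a $C_\lambda$-equivariant perturbation with cocompact support. The \emph{index} $\ind(u;\lambda)\in H_0(C_\lambda;\ZZ_\lambda)$ is the signed number of $C_\lambda$-orbits of intersection points. It lies in $\ZZ$ if $w_\lambda$ is trivial, and in $\ZZ/2$ otherwise. The class $[\lambda]$ is \emph{essential} if its index is non-zero.
\end{df}

As an intersection number, the index is independent of the perturbation and is invariant under homotopies of $\theta$-maps. For aspherical $X$, it depends only on $\theta$ and $\lambda$.

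\begin{lem}\label{lem:homology}
The space $F$ is simply connected, the pair $(\tX^n,F)$ is $(d-1)$-connected, and intersection with the walls gives isomorphisms
\[
\pi_d(\tX^n,F)\cong H_d(\tX^n,F)\cong\bigoplus_{\lambda\in\Lambda}\ZZ.
\]
If $X$ is aspherical, then also $H_k(\tX^n,F)=0$ for $d<k\leq 2d-2$.
\end{lem}

\begin{proof}
The first two claims follow from general position, as $d\geq3$. Let $Y$ be the union of the intersections of pairs of different walls. It has codimension $2d$, so for $k\leq 2d-2$ we may remove it from $\tX^n$ without changing $H_k(\tX^n,F)$. The walls are then disjoint, and the Thom isomorphism gives
\[
H_k(\tX^n,F)\cong\bigoplus_{\lambda\in\Lambda}H_{k-d}(\Delta_\lambda\setminus Y).
\]
Since $Y\cap\Delta_\lambda$ has codimension $d$ in $\Delta_\lambda$ and $k-d\leq d-2$, each summand equals $H_{k-d}(\Delta_\lambda)$. The walls are connected, and they are contractible if $X$ is aspherical. The relative Hurewicz theorem gives the statement about $\pi_d$.
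\end{proof}

\section{The least number of collisions}\label{sec:min}

In this section, $X$ need not be aspherical.

\begin{thm}\label{thm:min}
The least number of collisions among the $\theta$-maps homotopic to $u$ is the number of essential collision classes. In particular, $u$ is homotopic to a lift of an $n$-valued map if and only if all its indices vanish.
\end{thm}

\begin{proof}
Every essential class contains a collision, which gives the lower bound.

For the converse, choose a triangulation of $X$ with at least as many $d$-simplices as there are essential classes. We use obstruction theory for deforming a section of $\tX\times_\pi\tX^n\to X$ into the subbundle $\tX\times_\pi F$. By Lemma \ref{lem:homology}, we may assume that $u$ maps the $(d-1)$-skeleton of $\tX$ into $F$. The restrictions of $u$ to the $d$-simplices then define a cocycle with coefficients in the $\pi$-module $A=\pi_d(\tX^n,F)$. By modifying $u$ near the $(d-1)$-simplices, we can replace this cocycle by any cohomologous one.

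The module $A$ is the direct sum, over the collision classes, of the modules induced from the actions of the groups $C_\lambda$ on the orientations of $\nu_\lambda$. Poincar\'e duality and Shapiro's lemma give
\[
H^d(X;A)\cong\bigoplus_{[\lambda]\in\R(\theta)}H_0(C_\lambda;\ZZ_\lambda).
\]
This isomorphism adds up the values of a cocycle on the $d$-simplices, so it sends our class to the family of indices $\ind(u;\lambda)$. We may therefore arrange that the cocycle has the following form. For each essential class $[\lambda]$, there is one $d$-simplex of $X$ on a lift of which its value is a non-zero multiple $m_\lambda$ of the generator $\lambda$. On all other simplices it vanishes.

On a simplex with value zero, $u$ can be deformed into $F$ relative to the boundary. Consider a simplex with value $m_\lambda\lambda$. Take a small normal disc of $\Delta_\lambda$ that meets no other wall, and let $v$ be the cone on a map of degree $m_\lambda$ from $S^{d-1}$ to its boundary. The restriction of $u$ to the simplex is homotopic to $v$ as a map of pairs into $(\tX^n,F)$. Hence, relative to the boundary, it is homotopic to a map that agrees with $v$ on an inner disc and sends the surrounding collar into $F$. Extending these deformations equivariantly gives a $\theta$-map with one collision in each essential class and no others.
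\end{proof}

\section{Homotopy classification on aspherical manifolds}\label{sec:class}

From now on, $X$ is aspherical. Write $X_\lambda=C_\lambda\orb\tX$. The morphism $\beta_\lambda$ is induced by a map $X_\lambda\to X$, and we put
\[
\xi_\lambda=\eps_\lambda\otimes\beta_\lambda^*TX,\qquad\zeta_\lambda=\xi_\lambda-TX_\lambda.
\]
Since $\Delta_\lambda$ is contractible, $C_\lambda$-equivariant maps from $\tX$ to $\Delta_\lambda$ are unique up to a contractible choice, and $\xi_\lambda$ is the bundle obtained by pulling back $\nu_\lambda$ along such a map. The virtual bundle $\zeta_\lambda$ has rank $0$ and orientation character $w_\lambda$.

Let $\Omega_1(\lambda)$ be the bordism group of closed $1$-manifolds $L$ equipped with a map to $X_\lambda$ and a stable isomorphism $TL\oplus\xi_\lambda\cong TX_\lambda\oplus\RR$. Equivalently, it is the first homotopy group of the Thom spectrum of $\zeta_\lambda$. Put
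\[
\Omega(\theta)=\bigoplus_{[\lambda]\in\R(\theta)}\Omega_1(\lambda).
\]

Let $u$ and $u'$ be free $\theta$-maps, which we may assume to be smooth. By Remark \ref{rmk:contractible}, there is a homotopy $H$ of $\theta$-maps from $u$ to $u'$, unique up to homotopy. Choose it transverse to all walls. Then $C_\lambda\orb H^{-1}(\Delta_\lambda)$ is a closed $1$-manifold in $X_\lambda\times(0,1)$ with normal bundle $\xi_\lambda$, and it is empty for almost all collision classes. These curves of collisions define an element
\[
\delta(u,u')\in\Omega(\theta).
\]
It depends only on the classes of $u$ and $u'$ in $\N(\theta)$, and $\delta(u,u'')=\delta(u,u')+\delta(u',u'')$. An element $z\in Z(\theta)$ permutes the walls, with $C_{z\lambda}=C_\lambda$, and induces isomorphisms $z_*:\Omega_1(\lambda)\to\Omega_1(z\lambda)$. Clearly $\delta(zu,zu')=z_*\delta(u,u')$.

\begin{thm}[Classification]\label{thm:class}
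Let $u_0$ be a free $\theta$-map. The map
\[
\N(\theta)\to\Omega(\theta):[u]\mapsto\delta(u_0,u)
\]
is surjective, and it is bijective if $d\geq4$. For $d\geq 4$, the homotopy classes of $n$-valued maps inducing $\theta$ therefore correspond to the orbits of the action
\begin{equation}\label{eq:affine}
z\cdot t=\delta(u_0,zu_0)+z_*t
\end{equation}
of $Z(\theta)$ on $\Omega(\theta)$.
\end{thm}

To prove this, we compare $F$ with a space in which the walls do not interact. We work with compactly generated spaces. Fix a Riemannian metric on $X$ and a small $r>0$. The sets on which $x_i$ and $\alpha x_j$ have distance at most $r$ form a locally finite, $\Pi$-invariant family of tubular neighbourhoods of the walls. Let $T_\lambda$ be the Thom space obtained from the neighbourhood of $\Delta_\lambda$ by collapsing its boundary. Then $T_\lambda\simeq S^d$, and $T_\lambda\setminus\Delta_\lambda$ contracts radially to the base point.

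Let $\T$ be the weak product of the spaces $T_\lambda$, that is, the direct limit of their finite products. Let $\T^\circ$ be the weak product of the spaces $T_\lambda\setminus\Delta_\lambda$. The group $\Pi$ acts on both, and $\T^\circ$ is equivariantly contractible. By local finiteness, the collapse maps define an equivariant map of pairs
\[
c:(\tX^n,F)\to(\T,\T^\circ).
\]
Let $\PP$ be the space of pairs consisting of a point $x\in\tX^n$ and a path in $\T$ from $c(x)$ to a point of $\T^\circ$. Constant paths give an equivariant map $F\to\PP$.

\begin{lem}\label{lem:conn}
The map $F\to\PP$ is $(2d-3)$-connected.
\end{lem}

\begin{proof}
Both $\tX^n$ and $\T^\circ$ are contractible. Hence $F$ is $(d-2)$-connected, $\PP\simeq\Omega\T$, and the mapping cone of $F\subseteq\tX^n$ is homotopy equivalent to the suspension $\Sigma F$. The map $\pi_{k-1}(F)\to\pi_{k-1}(\PP)$ is the composite
\[
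\pi_{k-1}(F)\to\pi_k(\Sigma F)\xrightarrow{c_*}\pi_k(\T).
\]
By the Freudenthal theorem, the first map is bijective for $k\leq 2d-3$ and surjective for $k=2d-2$.

The reduced homology of $\T$ in degrees below $2d$ is $\bigoplus_\lambda\ZZ$, concentrated in degree $d$. By Lemma \ref{lem:homology}, the map $\Sigma F\to\T$ is an isomorphism on homology in degrees up to $2d-2$. Both spaces are simply connected, so $c_*$ is also bijective for $k\leq2d-3$ and surjective for $k=2d-2$.
\end{proof}

Let $\M$ be the space of $\theta$-equivariant maps $\tX\to\T$, based at the constant map.

\begin{lem}\label{lem:PT}
Taking inverse images of the walls gives an isomorphism $\pi_1(\M)\cong\Omega(\theta)$.
\end{lem}

\begin{proof}
A loop in $\M$ is an equivariant map $g=(g_\lambda):\tX\times[0,1]\to\T$ that is constant at both ends. It sends a compact fundamental domain into a finite subproduct. Giving $g$ is therefore the same as giving, for one wall $\lambda$ in each collision class, a $C_\lambda$-equivariant map $g_\lambda:\tX\times[0,1]\to T_\lambda$ with cocompact support and constant at both ends, where almost all $g_\lambda$ are constant. The same description applies to homotopies.

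By the Pontryagin--Thom construction, homotopy classes of maps $g_\lambda$ correspond to cobordism classes of closed $1$-dimensional submanifolds of $X_\lambda\times(0,1)$ together with an isomorphism between their normal bundle and $\xi_\lambda$. Here we use that the accompanying equivariant map to $\Delta_\lambda$ is a contractible choice. The curves lie in a manifold of dimension $d+1\geq4$, and the cobordisms in one of dimension $d+2\geq5$. By general position, it makes no difference whether we require them to be embedded. Since $O/O(d)$ is $2$-connected, it also makes no difference whether the bundle isomorphisms are stable or not. Hence these cobordism classes form the group $\Omega_1(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $\N'$ be the set of equivariant homotopy classes of $\theta$-equivariant maps $\tX\to\PP$. The sets $\N(\theta)$ and $\N'$ consist of homotopy classes of sections of bundles over the $d$-dimensional complex $X$, with fibres $F$ and $\PP$. By Lemma \ref{lem:conn}, the map $\N(\theta)\to\N'$ is surjective if $d\leq 2d-3$, and bijective if $d<2d-3$. These conditions say that $d\geq3$ and $d\geq4$, respectively.

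An equivariant map $\tX\to\PP$ consists of a $\theta$-map $u$ and a path in $\M$ from $cu$ to a map with values in $\T^\circ$. The space of $\theta$-maps is contractible, and so is the space of equivariant maps into $\T^\circ$. Using $u_0$ as a base point, we obtain a bijection $\N'\cong\pi_1(\M)$. It sends a free $\theta$-map $u$ to the path $cH$, closed up through maps into $\T^\circ$, where $H$ is any homotopy of $\theta$-maps from $u_0$ to $u$. Under Lemma \ref{lem:PT}, this loop corresponds to $\delta(u_0,u)$.

Finally, $\delta(u_0,zu)=\delta(u_0,zu_0)+z_*\delta(u_0,u)$, so the last assertion follows from \eqref{eq:classes}.
\end{proof}

The summands of $\Omega(\theta)$ are computed by the following standard sequence (compare \cite[\S9]{koschorke-book}).

\begin{lem}\label{lem:omega}
There is an exact sequence
\[
H_2(C_\lambda;\ZZ_\lambda)\to\ZZ/2\to\Omega_1(\lambda)\to H_1(C_\lambda;\ZZ_\lambda)\to0,
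\]
in which the first map is evaluation of the Stiefel--Whitney class $w_2(\zeta_\lambda)$.
\end{lem}

\begin{proof}
For the Thom spectrum $T$ of $\zeta_\lambda$, the Atiyah--Hirzebruch spectral sequence gives an exact sequence
\[
H_2(T;\ZZ)\to H_0(T;\ZZ/2)\to\pi_1(T)\to H_1(T;\ZZ)\to0.
\]
The first map is reduction mod $2$ followed by the dual of $\Sq^2$. Now apply the Thom isomorphism, and use that the Thom class $U$ satisfies $\Sq^2U=w_2(\zeta_\lambda)U$.
\end{proof}

\begin{rmk}
Injectivity fails for $d=3$. Take $X=T^3$, $n=2$ and $\theta$ trivial. Compose a degree one map $T^3\to S^3$ with a map $S^3\to S^2$ of Hopf invariant $2$, and embed $S^2$ in $F$ as a small normal sphere of a wall. The resulting free $\theta$-map differs from a constant one by $\delta=0$, since twice the Hopf map is stably trivial. It is not homotopic to a constant map in $F$, because its projection to the normal sphere is a map $T^3\to S^2$ with Hopf invariant $2$.
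\end{rmk}

\section{Averaging formula for collisions on infra-nilmanifolds}\label{sec:inm}

Let $X=\pi\orb G$ be an infra-nilmanifold, with $\Gamma$ and $S$ as in Section \ref{sec:prelim}. Write $\MC(\theta)$ for the least number of collisions of a $\theta$-map.

A map $G\to G$ is \emph{affine} if it has the form $x\mapsto gD(x)$, with $g\in G$ and $D$ an endomorphism of $G$. We trivialise $TG$ by left-invariant vector fields. The derivative of this affine map is then the constant $D_*:\g\to\g$. In particular, each $\gamma\in\pi$ has a constant derivative $\hol(\gamma)$, and $\hol$ is a representation of the finite group $\pi/\Gamma$.

By Lee's theorem \cite[Theorem 1.1]{lee}, every morphism $\varphi$ from a finite index subgroup of $\pi$ to $\pi$ is realised by an affine map $a$, in the sense that $a\gamma=\varphi(\gamma)a$ for all $\gamma$ in that subgroup. Choose such a map $a_i$ for $\varphi_i:S_i\to\pi$, for one $i$ in each orbit of $\sigma$. For $j=\sigma_\gamma(i)$, put $a_j=\varphi_j(\gamma)a_i\gamma^{-1}$. Since $\theta$ is a morphism, this does not depend on $\gamma$, and $a=(a_1,\ldots,a_n)$ is a $\theta$-map. We call it an \emph{affine model} of $\theta$. In general it is not free.

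Write $a_i(x)=g_iD_i(x)$. For a wall $\lambda=(i,j,\alpha)$, put
\[
L_\lambda=(D_i)_*-\hol(\alpha)(D_j)_*,\qquad M_\lambda=C_\lambda\orb a^{-1}(\Delta_\lambda).
\]
Differentiating the equivariance of the pair $(a_i,\alpha a_j)$ gives
\begin{equation}\label{eq:intertwine}
L_\lambda\hol(\gamma)=\eps_\lambda(\gamma)\hol(\beta_\lambda(\gamma))L_\lambda\qquad\text{for }\gamma\in C_\lambda.
\end{equation}
Hence $\eps_\lambda\cdot(\hol\circ\beta_\lambda)$ induces a representation of $C_\lambda$ on $\coker L_\lambda$, with finite image. Let $\eta_\lambda$ be the associated flat bundle over $M_\lambda$, and let $k_\lambda=\dim\ker L_\lambda$ be its rank. We will see that $M_\lambda$, if non-empty, is a closed manifold of dimension $k_\lambda$. Define
\[
s_\lambda=\langle w_{k_\lambda}(\eta_\lambda),[M_\lambda]\rangle\in\ZZ/2,
\]
with $s_\lambda=0$ if $M_\lambda$ is empty. By Section \ref{sec:coll}, $M_\lambda$ is empty for all but finitely many collision classes.

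\begin{thm}[Averaging formula]\label{thm:av}
For every morphism $\theta:\pi\to\pi^n\rtimes\Sigma_n$,
\begin{multline*}
\MC(\theta)=\frac{1}{2[\pi:\Gamma]}\sum_{i\neq j}\sum_{\bar\alpha\in\pi/\Gamma}\big|\det\big((\varphi'_i)_*-(\tau_\alpha\varphi'_j)_*\big)\big|\\
+\#\{[\lambda]\in\R(\theta)\mid k_\lambda>0\text{ and }s_\lambda\neq0\},
\end{multline*}
where the first sum runs over ordered pairs $(i,j)$.
\end{thm}

We need two lemmas. The first is known from the coincidence theory of infra-nilmanifolds (see \cite{HLP}), and we include a short argument.

\begin{lem}\label{lem:det}
Let $D$ and $D'$ be endomorphisms of $G$. Then $\det(D_*-\Ad(y)D'_*)$ does not depend on $y\in G$. Consequently, for $\lambda=(i,j,\alpha)$,
\[
\det L_\lambda=\det\big((\varphi'_i)_*-(\tau_\alpha\varphi'_j)_*\big),
\]
and this number depends on $\alpha$ only through $\bar\alpha\in\pi/\Gamma$.
\end{lem}

\begin{proof}
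Let the complexification $G_\CC$ act on itself by $x\cdot y=D(x)yD'(x)^{-1}$. In right-invariant frames, the derivative of the orbit map of $y$ is $D_*-\Ad(y)D'_*$. Suppose that it is invertible for some $y$. Then the orbit of $y$ is open. It is also closed, as is every orbit of a unipotent group on an affine variety \cite{rosenlicht}. So the action is transitive, and the derivative is invertible for all $y$. The determinant is thus a polynomial on $G_\CC\cong\CC^d$ that vanishes either everywhere or nowhere, and hence it is constant.

The equation $a_i\gamma=\varphi_i(\gamma)a_i$ for $\gamma\in S$ shows that $(\varphi'_i)_*=\Ad(g_i)(D_i)_*$. In the same way, $(\tau_\alpha\varphi'_j)_*=\Ad(g)\hol(\alpha)(D_j)_*$ for some $g\in G$. Since $\det\Ad(g_i)=1$, the remaining claims follow.
\end{proof}

\begin{lem}\label{lem:index}
If $M_\lambda$ is non-empty, it is a closed connected manifold of dimension $k_\lambda$ with fundamental group $C_\lambda$, and it is a point if $k_\lambda=0$. The class $[\lambda]$ is essential if and only if $s_\lambda\neq0$.
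\end{lem}

\begin{proof}
If $M_\lambda$ is empty, the index is zero. Otherwise, choose $x_0$ with $a_i(x_0)=\alpha a_j(x_0)$, and let $D'$ be the endomorphism part of the affine map $\alpha a_j$. Then
\[
a_i(x_0y)=a_i(x_0)D_i(y)\qquad\text{and}\qquad\alpha a_j(x_0y)=a_i(x_0)D'(y).
\]
As $\exp:\g\to G$ is bijective, it follows that
\[
a^{-1}(\Delta_\lambda)=x_0\exp(\ker L_\lambda).
\]
This is a contractible submanifold of dimension $k_\lambda$, on which $C_\lambda$ acts freely and cocompactly. The first assertion follows.

Along this submanifold, the component of the derivative of $a$ normal to $\Delta_\lambda$ is $L_\lambda$. So the intersection is clean, and we have an exact sequence of bundles
\[
0\to TM_\lambda\to TX_\lambda|_{M_\lambda}\xrightarrow{L_\lambda}\xi_\lambda|_{M_\lambda}\to\eta_\lambda\to0.
\]
Perturb $a$ near $M_\lambda$ in a direction given by a section of $\eta_\lambda$ that is transverse to the zero section. The resulting intersection points with $\Delta_\lambda$ are transverse, and they are the zeros of this section. Hence the index is the Euler number of $\eta_\lambda$, taken in $H_0(C_\lambda;\ZZ_\lambda)$. Its reduction mod $2$ is $s_\lambda$.

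This proves the claim if $w_\lambda$ is non-trivial. If $k_\lambda=0$, the index is $\pm1$ and $s_\lambda=1$. In the remaining case, the index is an integer and $k_\lambda>0$. It is multiplicative under finite coverings of $M_\lambda$, and $\eta_\lambda$ becomes trivial on a finite covering. So the index and $s_\lambda$ both vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:av}]
By Theorem \ref{thm:min}, Remark \ref{rmk:contractible} and Lemma \ref{lem:index}, the number $\MC(\theta)$ counts the classes with $s_\lambda\neq0$. Those with $k_\lambda>0$ give the second term. Those with $k_\lambda=0$ correspond to the collisions $(x,\lambda)$ of $a$ with $\det L_\lambda\neq0$. Let $m$ be the number of these collisions.

The group $\pi$ acts freely on the pairs $(x,\lambda)$, and each wall has two descriptions $(i,j,\alpha)$. So $2m[\pi:S]$ is the number of $S$-orbits of quadruples $(x,i,j,\alpha)$ with $a_i(x)=\alpha a_j(x)$ and non-zero determinant.

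Fix $i$, $j$ and the coset $\bar\alpha\in\pi/\Gamma$. The maps $a_i$ and $\alpha a_j$ descend to maps $S\orb G\to\Gamma\orb G$ between nilmanifolds, and the $S$-orbits in question are the coincidence points of these two maps. If the determinant is non-zero, all coincidence points are transverse and have the same sign, because the derivatives are constant. Their number is then the absolute value of the Lefschetz coincidence number. By \cite{HLP} (see also \cite[Section 7]{DDW}), it equals
\[
[\Gamma:S]\,\big|\det\big((\varphi'_i)_*-(\tau_\alpha\varphi'_j)_*\big)\big|.
\]
Summing over $i$, $j$ and $\bar\alpha$, and dividing by $2[\pi:S]$, gives the first term.
\end{proof}

\begin{cor}\label{cor:exist}
The morphism $\theta$ is induced by an $n$-valued map if and only if
\begin{itemize}
\item[(a)] $\det((\varphi'_i)_*-(\tau_\alpha\varphi'_j)_*)=0$ for all $i\neq j$ and all $\bar\alpha\in\pi/\Gamma$, and
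\item[(b)] $s_\lambda=0$ for each of the finitely many collision classes met by an affine model.
\end{itemize}
\end{cor}

\begin{rmk}
The data in Theorem \ref{thm:class} are algebraic as well. The group $C_\lambda$ is given by \eqref{eq:type1} and \eqref{eq:type2}, and $\zeta_\lambda$ is the flat virtual bundle of $\eps_\lambda\cdot(\hol\circ\beta_\lambda)-\hol$.
\end{rmk}

\begin{ex}\label{ex:bott}
A constant map $a=(x_0,x_0)$ is an affine model of the morphism $\theta_\eps$ from Example \ref{ex:eps}, so condition (a) holds. The only wall that $a$ meets is $\lambda=(1,2,1)$. For this wall, $M_\lambda=X$ and $\eta_\lambda$ is the sum of $d$ copies of $\eps$. Hence $\theta_\eps$ is induced if and only if $\eps^d=0$ in $H^d(X;\ZZ/2)$. This is the classical Borsuk--Ulam condition for the double cover defined by $\eps$.

It fails on some flat manifold in every dimension. Let $X_0$ be a point with the trivial line bundle $\eps_0$. Let $X_k$ be the projectivisation of $\eps_{k-1}\oplus\RR$ over $X_{k-1}$, with tautological line bundle $\eps_k$. These real Bott manifolds are flat \cite{kamishimamasuda}. The relations $\eps_k^2=\eps_k\eps_{k-1}$ give $\eps_d^d=\eps_1\cdots\eps_d\neq0$ on $X_d$. So condition (b) cannot be omitted in any dimension.
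\end{ex}

\section{Nilmanifolds and tori}\label{sec:nil}

Now let $\pi=\Gamma$, so that $X$ is a nilmanifold and $\hol$ is trivial. The construction of the affine model shows that $(D_i)_*=(D_j)_*$ whenever $i$ and $j$ lie in the same orbit of $\sigma$. For such pairs, condition (a) holds automatically.

\begin{thm}\label{thm:nil}
Let $X$ be a nilmanifold of dimension $d\geq4$, or the torus $T^3$. Then $\theta$ is induced by an $n$-valued map if and only if $\det((\varphi'_i)_*-(\varphi'_j)_*)=0$ for all $i\neq j$. In particular, every $\theta$ for which $\sigma$ acts transitively is induced.
\end{thm}

\begin{lem}\label{lem:power}
If $M$ is a nilmanifold of dimension $d\geq4$ and $\eps\in H^1(M;\ZZ/2)$, then $\eps^d=0$.
\end{lem}

\begin{proof}
There is a principal circle bundle $p:M\to M'$ over a nilmanifold of dimension $d-1$. If $\eps$ vanishes on the fibre, it is pulled back from $M'$, and $\eps^d=0$.

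Otherwise, the double cover of $M$ defined by $\eps$ is a principal circle bundle over $M'$, say with Euler class $e$, and $M$ is its quotient by $\pm1$. So $p$ is a pull-back of $\RR P^\infty\to\CC P^\infty$, and $\eps^2=p^*e$ mod $2$. If $d$ is even, then $\eps^d=p^*e^{d/2}=0$ for dimension reasons. If $d=2m+1$, integration over the fibre gives
\begin{equation}\label{eq:fibre}
\langle\eps^d,[M]\rangle=\langle e^m,[M']\rangle\bmod 2.
\end{equation}
The manifold $M'$ is parallelisable, so the Chern character of any complex line bundle takes an integer value on $[M']$ \cite{atiyahhirzebruch}. Hence $m!$ divides $\langle e^m,[M']\rangle$. As $m\geq2$, this number is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
We must show that (a) implies (b) in Corollary \ref{cor:exist}. Suppose that $M_\lambda$ is non-empty. By (a), we have $k_\lambda>0$. If $\lambda$ is not symmetric, then $\eta_\lambda$ is trivial and $s_\lambda=0$.

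If $\lambda$ is symmetric, \eqref{eq:intertwine} gives $L_\lambda=0$. Then $M_\lambda=C_\lambda\orb G$ is a nilmanifold of dimension $d$, and $s_\lambda=\langle\eps_\lambda^d,[M_\lambda]\rangle$. For $d\geq 4$, this vanishes by Lemma \ref{lem:power}. On a torus, already $\eps_\lambda^2=0$.
\end{proof}

We can now list the values taken by the formula of Theorem \ref{thm:DDW}. By \cite{schirmer-min}, they are also the least numbers of fixed points in the homotopy classes.

\begin{cor}
On a nilmanifold $\pi\orb G$ of dimension at least $4$, the Nielsen numbers of $n$-valued maps are exactly the sums
\[
\sum_{\ell=1}^r[\pi:H_\ell]\,\big|\det(I-(\psi_\ell)_*)\big|,
\]
where $\psi_\ell:H_\ell\to\pi$ are morphisms defined on finite index subgroups of $\pi$, with $\sum_\ell[\pi:H_\ell]=n$ and $\det((\psi_\ell)_*-(\psi_m)_*)=0$ for $\ell\neq m$.
\end{cor}

\begin{proof}
Given a map inducing $\theta$, take the morphisms $\varphi_i:S_i\to\pi$ for one $i$ in each orbit, and apply Theorems \ref{thm:DDW} and \ref{thm:nil} and Lemma \ref{lem:det}. Conversely, extend each $\psi_\ell$ to $G$, and let $t$ run over representatives of $H_\ell\orb\pi$. The $n$ maps $x\mapsto\psi_\ell(tx)$ form an affine model of a morphism $\theta$, and the same results apply.
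\end{proof}

For $n=1$, the induced morphism determines the homotopy class. For $n\geq2$, this never happens on a nilmanifold of dimension at least $3$.

\begin{thm}\label{thm:infinite}
Let $X$ be a nilmanifold of dimension $d\geq3$, and let $n\geq2$. If $\theta$ is induced by an $n$-valued map, then it is induced by infinitely many pairwise non-homotopic $n$-valued maps.
\end{thm}

\begin{proof}
Let $\R_0\subseteq\R(\theta)$ be the set of non-symmetric collision classes. We first show that $\R_0$ is infinite.

Let $\Phi_1,\Phi_2$ be the extensions of $\varphi'_1,\varphi'_2$ to $G$, and consider the walls $(1,2,\alpha)$. By \eqref{eq:action}, an element $\gamma\in S_1\cap S_2$ acts on them by $\alpha\mapsto\Phi_1(\gamma)\alpha\Phi_2(\gamma)^{-1}$. The same formula defines an action of $G$ on $G$. Its orbits have dimension less than $d$, by condition (a) and Lemma \ref{lem:det}. A collision class contains at most two $(S_1\cap S_2)$-orbits of such walls, so the corresponding elements $\alpha$ lie in a proper algebraic subset of $G$.

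Suppose that some element of $\pi$ interchanges $1$ and $2$. Then $(D_1)_*=(D_2)_*$, so $\Phi_1$ and $\Phi_2$ agree modulo $[G,G]$. It follows that the class of $\varphi_1(\gamma)\varphi_2(\gamma)^{-1}$ in $G/[G,G]$ is the same for all $\gamma$ that interchange $1$ and $2$. By \eqref{eq:type2}, all $\alpha$ for which $(1,2,\alpha)$ is symmetric then lie in one coset of $[G,G]$. If no element interchanges $1$ and $2$, there are no such $\alpha$. The lattice $\pi$ is Zariski dense in $G$, so it is not covered by finitely many proper algebraic subsets. Hence $\R_0$ is infinite.

For a non-symmetric wall, the left-invariant frames trivialise $\xi_\lambda$ and $TX_\lambda$. Forgetting the map to $X_\lambda$ gives a surjection from $\Omega_1(\lambda)$ onto the framed bordism group $\Omega_1^{\mathrm{fr}}=\ZZ/2$. It does not depend on the order of $i$ and $j$, and it is compatible with the maps $z_*$. So the action \eqref{eq:affine} descends to an affine action on
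\[
V=\bigoplus_{\R_0}\ZZ/2,
\]
whose linear part permutes $\R_0$. By the surjectivity in Theorem \ref{thm:class}, it suffices to show that this action has infinitely many orbits. We may replace $Z(\theta)$ by its finite index subgroup $Z'=Z(\theta)\cap\pi^n$. This group is nilpotent, and each of its subgroups is generated by at most $nd$ elements. Fix $m\geq1$.

If all $Z'$-orbits in $\R_0$ are finite, choose $m$ of them. Adding the coordinates over each chosen orbit gives a surjection $V\to(\ZZ/2)^m$. On this quotient, $Z'$ acts by translations, so its orbits have at most $2^{nd}$ elements.

If some $[\lambda]\in\R_0$ has an infinite orbit, its stabiliser has infinite index in the finitely generated nilpotent group $Z'$. It therefore lies in the kernel of a surjection $\chi:Z'\to\ZZ$. Send the basis vector $z[\lambda]$ to the basis vector of $(\ZZ/2)^m$ numbered $\chi(z)$ mod $m$, and send the basis vectors outside this orbit to zero. The action descends to this quotient, and $\chi^{-1}(m\ZZ)$ acts on it by translations. So the orbits of $Z'$ have at most $m2^{nd}$ elements.

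In both cases, there are at least $2^{m-nd}/m$ orbits. Since $m$ is arbitrary, the proof is complete.
\end{proof}

We end with the torus $T^d$, where $\pi=\ZZ^d$ is written additively. Here $\varphi_i$ is given on $S_i$ by a rational matrix $A_i$, and $\theta$ is induced exactly when all differences $A_i-A_j$ are singular.

If $\lambda=(i,j,\alpha)$ is not symmetric, then $\zeta_\lambda$ is trivial, and
\begin{equation}\label{eq:torus1}
\Omega_1(\lambda)\cong C_\lambda\oplus\ZZ/2,\qquad C_\lambda=S_i\cap S_j\cap\ker(A_i-A_j).
\end{equation}
If $\lambda$ is symmetric, then $A_i=A_j$, so $C_\lambda$ has rank $d$ and $X_\lambda\simeq S^1\times T^{d-1}$. We can choose this splitting so that $\eps_\lambda$ is the M\"obius bundle over the first factor. The bundle $\xi_\lambda$ is the sum of $d$ copies of $\eps_\lambda$, and it is trivial if $d$ is even. If $d$ is odd, the Thom spectrum of $\zeta_\lambda$ is the smash product of the mod $2$ Moore spectrum with $T^{d-1}_+$. The homotopy groups $\pi_0$ and $\pi_1$ of this Moore spectrum are both $\ZZ/2$, and a torus splits stably as a wedge of spheres. So for symmetric $\lambda$,
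\begin{equation}\label{eq:torus2}
\Omega_1(\lambda)\cong B_d:=\begin{cases}\ZZ^d\oplus\ZZ/2&\text{if $d$ is even},\\(\ZZ/2)^d&\text{if $d$ is odd}.\end{cases}
\end{equation}

The answer is simplest when $\sigma$ acts transitively, that is, when the graph of the $n$-valued map is connected. For a subgroup $H\subseteq\ZZ^d$ of index $n$ and a morphism $\varphi:H\to\ZZ^d$, put
\[
Q=(\ZZ^d\oplus\ZZ^d)/\{(\varphi(h),-h)\mid h\in H\},
\]
and let $Q^*\subseteq Q$ be the complement of the image of the first summand.

\begin{thm}\label{thm:torus}
For $d\geq4$, the homotopy classes of $n$-valued maps on $T^d$ with connected graph correspond bijectively to the triples $(H,\varphi,t)$, where $H\subseteq\ZZ^d$ has index $n$, $\varphi:H\to\ZZ^d$ is an arbitrary morphism, and
\[
t\in\bigoplus_{\substack{\{q,-q\}\subseteq Q^*\\2q\neq0}}(\ZZ^d\oplus\ZZ/2)\ \oplus\bigoplus_{\substack{q\in Q^*\\2q=0}}B_d.
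\]
For given $(H,\varphi)$, exactly one of these classes contains an affine map if $Q$ is torsion-free, and none does otherwise.
\end{thm}

\begin{proof}
Consider the set $P=\pi\times\{1,\ldots,n\}$, whose element $(\beta,i)$ stands for the branch $\beta u_i$ of a $\theta$-map $u$. Composition on the left and on the right gives two commuting actions of $\ZZ^d$ on $P$, and the first is free with $n$ orbits. Giving $\theta$ up to conjugacy is the same as giving this structure up to isomorphism, and $Z(\theta)$ is its automorphism group.

If $\sigma$ is transitive, then $P$ is a torsor under $Q$, where $H=S_1$ and $\varphi=\varphi_1$. So the conjugacy classes of such morphisms $\theta$ correspond to the pairs $(H,\varphi)$, and all of them are induced by Theorem \ref{thm:nil}. Moreover $Z(\theta)\cong Q$. It acts on a $\theta$-map by composing with integral translations in the source and in the target. Moving these translations to zero through real translations shows that $Z(\theta)$ acts trivially on $\N(\theta)$.

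A collision class is a $Q$-orbit of unordered pairs $\{p,p+q\}\subseteq P$ with $q\in Q^*$. It is determined by $\pm q$, and it is symmetric exactly when $2q=0$. The bijection now follows from Theorem \ref{thm:class}, \eqref{eq:torus1} and \eqref{eq:torus2}, after choosing one reference map for each $(H,\varphi)$.

An affine $\theta$-map is unique up to a common translation of its components. Its branches indexed by $p$ and $p+q$ differ by the image of $q$ under $Q\to\RR^d:(\beta,\gamma)\mapsto\beta+A_1\gamma$. The kernel of this morphism is the torsion subgroup of $Q$, whose non-zero elements all lie in $Q^*$. So the affine $\theta$-maps are free exactly when $Q$ is torsion-free (compare \cite{non-affine}), and in that case they are all homotopic.
\end{proof}

\begin{ex}
We return once more to the morphisms $\theta_\eps$ from Example \ref{ex:eps}.

On $T^d$, we have $H=\ker\eps$, $\varphi=0$ and $Q=\ZZ^d\oplus\ZZ/2$. By Theorems \ref{thm:nil} and \ref{thm:infinite}, there are infinitely many homotopy classes inducing $\theta_\eps$ for every $d\geq3$. None of them is affine, since the two components of an affine $\theta_\eps$-map are equal. For $d\geq4$, these classes are parametrised by
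\[
B_d\oplus\bigoplus_{\{\beta,-\beta\}\subseteq\ZZ^d\setminus\{0\}}(\ZZ^d\oplus\ZZ/2).
\]

Next, let $X$ be the $3$-dimensional Heisenberg manifold with
\[
\pi=\langle a,b,c\mid[a,b]=c^2,\ [a,c]=[b,c]=1\rangle,
\]
and let $\eps$ be trivial on $a$ and $b$ and non-trivial on $c$. The associated double cover is the circle bundle over $T^2$ with Euler number $\pm1$. Formula \eqref{eq:fibre}, which also holds for $m=1$, gives $\eps^3\neq0$. By Example \ref{ex:bott}, no $2$-valued map induces $\theta_\eps$, although all determinants in condition (a) vanish. So the restriction on the dimension in Theorem \ref{thm:nil} is necessary.
\end{ex}

\end{document}
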